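# Large Dimensional Factor Models with Missing Observations: Imputation and Inference without Overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the missing entries of a large approximate factor model can be recovered whatever the observation pattern. Each unit and each period needs only polylogarithmically many observations. The pattern may depend on the loadings and need not be connected. With stationary factors, consistent imputation under all such patterns is possible if and only if the factor distribution has no linear symmetry. Under a generic skewness condition, we give a polynomial-time estimator that is uniformly consistent and asymptotically normal, with a feasible variance. On well-connected patterns it attains the oracle variance. As an application, we test individual treatment effects in designs such as crossovers, where the control observations form blocks that share neither units nor periods.

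## 1 Introduction

Large panels often consist of pieces that do not overlap. In financial data, many pairs of firms are never listed at the same time. In rotating surveys, distant cohorts have no interview date in common. In a crossover experiment, one group is treated in the first half of the sample and the other group in the second half, so the control outcomes form two separate blocks.

Xiong and Pelger (2023) set the goal of an all-purpose estimator: one procedure that imputes the entries of a latent factor model, with valid confidence intervals, whichever entries are missing. Their estimator requires any two units to be observed together in many periods. Later work has relaxed this requirement, but some form of overlap or connectivity has remained. This paper shows that with stationary factors no condition of this kind is needed, unless the factor distribution has a symmetry.

Let $\delta$ be the smallest number of observations in any row or column of the panel. We require $\delta$ to exceed a power of the logarithm of the panel size. As usual, the loadings observed in each period must span the factor space. Call the factor distribution *asymmetric* if the identity is the only linear map that preserves it. We obtain three results.

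1. Consistent imputation under every such pattern is possible if and only if the factor distribution is asymmetric. In that case all entries are recovered simultaneously at rate $\delta^{-1/2}$, up to logarithms. This is the rate for a fully observed $\delta\times\delta$ panel.
2. The imputed values are asymptotically normal with a variance that can be estimated. It is the sum of the variances of two infeasible regressions and an explicit correction term. The correction vanishes on well-connected patterns with comparable row counts and comparable column counts.
3. Under a skewness condition that holds for generic factor distributions, the estimator runs in polynomial time.

The difficulty is to cover every pattern and every entry. A pattern may contain no fully observed $2\times2$ submatrix, so there may be no block on which to run principal components. It may also contain long chains along which errors accumulate.

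Our method combines three ideas. First, the Mahalanobis norm of a factor realization does not depend on the basis of the factor space. It can be estimated separately in unconnected parts of the panel, and under skewness its powers are instruments common to all parts. Second, we let each unit normalize the factors using only its own observed periods. This makes its loading estimate insensitive, to first order, to errors in all other loadings. Third, we alternate this step with a convex program that penalizes departures from the current estimate. Each round shrinks the total size of the large errors by a constant factor. After logarithmically many rounds, a bound on the average error becomes a bound for every unit.

Our work relates to three fields. The first is inference in large factor models, which begins with Bai (2003) for complete panels. Jin, Miao and Su (2021) treat random missingness. Bai and Ng (2021) and Cahan, Bai and Ng (2023) use fully observed blocks, and Xiong and Pelger (2023) use pairwise overlap. Su and Wang (2024) analyze least squares under a wide range of patterns, including selection on factors and loadings. Choi and Yuan (2024) and Yan and Wainwright (2024) give entrywise inference for causal panels. Lei and Ross (2023) and Zheng and Tang (2024) align blocks through chains of overlaps. These methods all rely on connected patterns. When the factors are unknown constants this is unavoidable, because each component can be transformed separately. Like Xiong and Pelger, we treat the factors as random and independent of the pattern.

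The second field is matrix completion. Chen, Fan, Ma and Yan (2019) obtain efficient entrywise inference under uniform sampling. For arbitrary patterns, Chen, Xi and Yu (2024) give entry-specific guarantees for additive and rank-one matrices, in terms of connectivity. Worst-case completion is computationally hard (Hardt et al., 2014). To our knowledge, ours is the first entrywise guarantee in any fixed rank that asks only for a minimum degree of the observation graph.

The third field is identification from non-normality, which goes back at least to Reiersøl (1950). Gulrajani and Hashimoto (2022) explain that symmetries are the obstruction to recovering a linear map between two unpaired samples, and give sufficient conditions based on third moments. Sturma et al. (2023), Timilsina, Shrestha and Fu (2024) and Syrota et al. (2026) prove related identification results for unpaired data sets that are each complete. We take this principle from that literature, and the necessity half of our characterization is an instance of it. Our normalization is an invariant coordinate system in the sense of Ilmonen, Oja and Serfling (2012), and it extends the skewness vector of Móri, Rohatgi and Székely (1993). Our contribution is the estimation and distribution theory for arbitrary patterns.

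Section 2 presents the model and the estimator, and Section 3 the assumptions. Section 4 gives the asymptotic results. Section 5 extends them to all asymmetric distributions and proves that asymmetry is necessary. Sections 6 and 7 cover treatment effects and feasible tests. The proofs are in the Appendix.

## 2 Model and Estimation

### 2.1 Model

The panel has $N$ units, $T$ periods and a fixed number $r$ of factors:
$$Y_{it}=\Lambda_i^\top F_t+e_{it},\qquad C_{it}=\Lambda_i^\top F_t .$$
Every $F_t$ has the same unknown distribution $P$, normalized so that $\mathbb E[F_tF_t^\top]=I_r$. The factors need not have mean zero. We write $n=N+T$ and $\ell=\log n$, and take limits as $n\to\infty$.

### 2.2 Missing Observations

Let $W_{it}=1$ if $Y_{it}$ is observed and $W_{it}=0$ otherwise. Let $S_t$ be the set of units observed in period $t$, and put
$$N_t=|S_t|,\qquad T_i=\sum_tW_{it},\qquad \delta=\min\{\min_iT_i,\ \min_tN_t\}.$$

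**Assumption 1 (Observational Pattern).** The pair $(W,\Lambda)$ is independent of $(F,e)$, and $\delta\ge \ell^{c_0}$ for a sufficiently large constant $c_0$.

We condition on $(W,\Lambda)$ throughout, so the pattern can depend on the loadings in any way. The assumption covers random missingness, staggered adoption, rotating panels, series reported on disjoint calendars, and any number of disconnected blocks.

The roles of units and periods can be exchanged. The factors are then arbitrary bounded constants and the loadings have a common distribution. That version suits experiments in which units are randomly assigned to treatment sequences.

### 2.3 Estimator

**Frames.** Fix an order $k\ge2$. Let $\mu(x)=(x,x^{\otimes2},\dots,x^{\otimes k})$ and $m=\mathbb E\mu(F_t)$. A *moment vector* $\nu=(\nu_1,\dots,\nu_k)$ is a list of symmetric tensors of these orders, and $\Sigma(\nu)$ denotes $\nu_2$ viewed as a matrix. A matrix $G$ with $r$ columns acts by $G\cdot\nu=(G^{\otimes q}\nu_q)_{q\le k}$, so that $\mu(Gx)=G\cdot\mu(x)$.

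A *frame* is a smooth map $A$ from moment vectors to invertible $r\times r$ matrices such that
$$A(G\cdot\nu)=GA(\nu)\ \text{ for all invertible }G,\qquad A(\nu)A(\nu)^\top=\Sigma(\nu).\tag{1}$$
Its domain is open, contains $m$, and is invariant under invertible $G$. A frame selects a basis of the factor space from the distribution of the factors alone.

Our main example is the *radial frame*. Let $\varphi$ be a vector of $r$ polynomials, by default $\varphi(\rho)=(\rho,\dots,\rho^r)^\top$, and let $k\ge2\deg\varphi+1$. For $x$ with moments $\nu$, set
$$R(\nu)=\mathbb E\big[x\,\varphi(x^\top\Sigma(\nu)^{-1}x)^\top\big],\qquad A(\nu)=R(\nu)\big(R(\nu)^\top\Sigma(\nu)^{-1}R(\nu)\big)^{-1/2}.$$
Here $R$ is a rational function of $\nu$ and $R(G\cdot\nu)=GR(\nu)$. Hence (1) holds wherever $\Sigma(\nu)$ is positive definite and $R(\nu)$ is invertible.

**Folds.** Cut time into cells of $\lceil\ell^2\rceil$ periods and set each cell aside independently with probability $1/\ell$. The maximal runs of remaining cells are called *blocks*. Let $J=\lceil3\ell\rceil$. Assign each block independently to the *main fold* with probability $1-1/\ell$, and otherwise to one of $2J+3$ *pilot folds*, chosen uniformly.

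Each step below uses one fold, and sums over $t$ refer to that fold. Let $\pi_i$ be the number of its periods in which unit $i$ is observed, and let $\operatorname{avg}_i$ be the average over those periods. For $B\in\mathbb R^{N\times r}$ with rows $B_i^\top$, write
$$B_{(t)}=N_t^{-1/2}(B_i^\top)_{i\in S_t}\in\mathbb R^{N_t\times r},\qquad y_t=N_t^{-1/2}(Y_{it})_{i\in S_t}.$$
The output rows of the two steps below are projected onto the ball of radius $\ell$. Undefined expressions are set to zero.

**Regression step.** Given $B$, compute $x_t=(B_{(t)}^\top B_{(t)})^{-1}B_{(t)}^\top y_t$, after raising any eigenvalue of $B_{(t)}^\top B_{(t)}$ below $1/\ell$ to $1/\ell$. With $\hat\nu_i=\operatorname{avg}_i\mu(x_t)$ and $\hat b_i=\operatorname{avg}_ix_tY_{it}$, define
$$B_i^{\rm ols}=\Sigma(\hat\nu_i)^{-1}\hat b_i,\qquad B_i^{\rm norm}=A(\hat\nu_i)^{-1}\hat b_i .$$
The first is the usual least squares update. The second regresses $Y_{it}$ on the normalized factors $A(\hat\nu_i)^{-1}x_t$.

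**Search step.** Let $\theta=\delta^{-1/6}$. Given $B$, solve the following convex program to additive accuracy $\theta/n$:
$$\min_{U\in\mathbb R^{N\times r},\ \Xi\succeq0}\ \sum_t\frac1{N_t}\sum_{i,j\in S_t}(Y_{it}Y_{jt}-X_{ij})^2+\theta\sum_i\pi_i\big(\|U_i\|+\Xi_{ii}\big),\tag{2}$$
where $X=BB^\top+UB^\top+BU^\top+\Xi$. Let $(\lambda_a,v_a)_{a\le r}$ be the eigenpairs of $X_{(t)}=N_t^{-1}(X_{ij})_{i,j\in S_t}$ with the largest eigenvalues. Define
$$\hat\rho_t=\sum_{a\le r}\frac{(v_a^\top y_t)^2}{\max(\lambda_a,1/\ell)},\qquad B_i^{\rm search}=\operatorname{avg}_i\varphi(\hat\rho_t)Y_{it}.$$
The number $\hat\rho_t$ estimates $\|F_t\|^2$.

**The complete procedure.** Choose an integer $0\le K\le\log\ell$.

1. Start from $B=0$. Repeat $J$ times: replace $B$ by $B^{\rm search}$, and then replace the result by its update $B^{\rm norm}$. Apply the update $B^{\rm norm}$ twice more. Every update uses a new pilot fold.
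2. On the main fold, compute $B^{\rm norm}$, $B^{\rm ols}$ and the $N\times N$ matrix
$$\Psi(B)_{ij}=\frac1{\pi_i}\sum_tW_{it}W_{jt}B_i^\top\Big(\sum_{l\in S_t}B_lB_l^\top\Big)^{-1}B_j .$$
Set $\Lambda^{[0]}=B^{\rm norm}$, $\Lambda^{[a+1]}=B^{\rm ols}+\Psi(B)(\Lambda^{[a]}-B)$ and $\tilde\Lambda=\Lambda^{[K]}$.
3. For every period $t$, regress the observed $Y_{it}$ on $\tilde\Lambda_i$ to obtain $\tilde F_t$. Impute $\tilde C_{it}=\tilde\Lambda_i^\top\tilde F_t$.

The $K$ updates in step 2 are linearized least squares iterations. They serve only to improve efficiency. The whole procedure runs in polynomial time.

### 2.4 Illustration

Consider one i.i.d. factor and i.i.d. errors with variance $\sigma^2$. The first $N/2$ units are observed only in the first $T/2$ periods, and the other units only in the remaining periods.

Each block determines its loadings up to a separate nonzero scalar, so least squares says nothing about the missing entries. The second moment of the factor fixes the size of each scalar. If $\mathbb EF_t^3\neq0$, the third moment fixes its sign. The radial frame does exactly this, since $A(\nu)=\operatorname{sign}(\nu_3)\sqrt{\nu_2}$.

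For a unit $j$ in the first group and a period $s$ in the second half, Theorem 2 gives the asymptotic variance
$$\frac{2\sigma^2F_s^2}{T}+\frac{\sigma^2\Lambda_j^2}{\sum_{i>N/2}\Lambda_i^2}+\frac{C_{js}^2\operatorname{Var}(F_t^2)}{T}.$$
The first two terms are those of regressions on the true factors and the true loadings. The third is the cost of matching the blocks through their moments. It has the same order as the first, so the lack of overlap does not change the rate.

## 3 Assumptions

Let $M\ge1$ be a constant. The distribution $P$ does not vary with $n$.

**Assumption 2 (Factor Model).**

1. Factors: $P$ is sub-Gaussian. The $\beta$-mixing coefficient of $(F_t)$ at lag $u$ is at most $Me^{-u/M}$.
2. Loadings: $\|\Lambda_i\|\le M$ for all $i$, and $N_t^{-1}\sum_{i\in S_t}\Lambda_i\Lambda_i^\top\succeq I_r/M$ for all $t$.
3. Errors: $e$ is independent of $F$. For all $a\in\mathbb R^N$ and all $i,t$,
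$$\mathbb E\exp(a^\top e_t)\le\exp(M\|a\|^2),\qquad\sum_{j,u}|\mathbb E\,e_{it}e_{ju}|\le M.$$
The $\beta$-mixing coefficient of the vector process $(e_t)$ at lag $u$ is at most $Mne^{-u/M}$.

The errors may be heteroskedastic, skewed, and weakly correlated in both dimensions. The rank condition in part 2 is needed to estimate $F_t$ even when the loadings are known. Our boundedness and tail conditions are stronger than the moment conditions of Xiong and Pelger. The common factor distribution is part of their simplified model, but not of their general one.

**Assumption 3 (Radial Skewness).** The matrix $R(m)=\mathbb E[F_t\varphi(\|F_t\|^2)^\top]$ is invertible.

For example, let $F_t=(1,Z_t)^\top$ with $Z_t$ standardized, which gives unit fixed effects and one further factor. With $\varphi(\rho)=(1,\rho)^\top$, the assumption says that $Z_t$ has nonzero skewness. The assumption is open in the moments. It is also dense, in the following sense.

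**Proposition 1.** *Let $\varphi(\rho)=(\rho,\dots,\rho^r)^\top$. There is a centered sub-Gaussian distribution $P_1$ such that, for every $P$, the mixture $(1-\alpha)P+\alpha P_1$ satisfies Assumption 3 for all but finitely many $\alpha\in[0,1]$.*

The next assumption is used only for the central limit theorem and the variance estimator.

**Assumption 4 (Errors for Inference).** The error series of different units are independent, and $\operatorname{Var}(\sum_ta_te_{it})\ge\|a\|^2/M$ for all $i$ and $a\in\mathbb R^T$.

The number of factors can be treated as known. With $B=0$, program (2) does not involve $r$. Solve it on a pilot fold and count the eigenvalues of each $X_{(t)}$ above $1/\ell$. Let $\hat r$ be the median of these counts, with weights $N_t$.

**Proposition 2.** *Under Assumptions 1 and 2, $\Pr(\hat r=r)\to1$.*

## 4 Asymptotic Results

We write $X=\tilde O(x)$ if $\|X\|\le\ell^cx$ for a constant $c$, simultaneously for all values of the indices, outside an event whose probability vanishes faster than any power of $n$. For $N\times r$ matrices the bound is row by row. Constants, including $c_0$, may depend on $r,M,P,k$ and $\varphi$, but not on the pattern.

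By (1), $A(m)$ is orthogonal. We rotate the true factors and loadings so that $A(m)=I_r$, which leaves $C$ unchanged.

### 4.1 Consistency

**Theorem 1.** *Under Assumptions 1–3,*
$$\max_i\|\tilde\Lambda_i-\Lambda_i\|+\max_t\|\tilde F_t-F_t\|+\max_{i,t}|\tilde C_{it}-C_{it}|=\tilde O(\delta^{-1/2}).$$

The last maximum runs over all $NT$ entries. The bound does not depend on the number of connected components, on the diameter of the pattern, or on how unequal the row and column counts are.

### 4.2 Asymptotic Normality

Let $h(x)=A'(m)[\mu(x)-m]\in\mathbb R^{r\times r}$, where $A'$ is the derivative of the frame. Let $\Psi=\Psi(\Lambda)$, and let $\iota_j$ be the $j$th unit vector. For an entry $(j,s)$ define, on the main fold,
$$\kappa_i=W_{is}\Lambda_j^\top\Big(\sum_{l\in S_s}\Lambda_l\Lambda_l^\top\Big)^{-1}\Lambda_i,\qquad u=(\Psi^\top)^K(\iota_j-\kappa),\qquad w_t=\sum_{i\in S_t}\frac{u_i\Lambda_i}{\pi_i},$$
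$$\xi_t(f)=\frac{W_{jt}}{\pi_j}f^\top F_te_{jt}+w_t^\top h(F_t)f .$$

**Theorem 2.** *Suppose Assumptions 1–3 hold.*

1. *Uniformly over all entries $(j,s)$,*
$$\tilde C_{js}-C_{js}=\sum_t\xi_t(F_s)+\sum_i\kappa_ie_{is}+\tilde O(1/\delta).\tag{3}$$
2. *Suppose also that Assumption 4 holds and that*
$$\delta^{3/2}\big(\|F_s\|^2/T_j+\|\Lambda_j\|^2/N_s\big)\to\infty\quad\text{in probability}.\tag{4}$$
*Then $V_{js}^{-1/2}(\tilde C_{js}-C_{js})\xrightarrow{d}\mathcal N(0,1)$, where*
$$V_{js}=\sum_{\mathcal B}\operatorname{Var}\Big(\sum_{t\in\mathcal B}\xi_t(f)\Big)\Big|_{f=F_s}+\sum_i\kappa_i^2\,\mathbb Ee_{is}^2\tag{5}$$
*and $\mathcal B$ runs over the blocks of the main fold.*

Condition (4) ensures that the leading term dominates the remainder. It holds if $P$ has no atom at zero, $\Lambda_j$ stays away from zero, and $\min(T_j,N_s)=o(\delta^{3/2})$.

The term involving $h$ is the variance correction. Like the correction of Xiong and Pelger, it arises because different units see different samples of the factors. The next result shows that it does not worsen the rate $\delta^{-1/2}$, and that it disappears when the pattern is well connected.

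**Corollary 1.** *Suppose Assumptions 1–3 hold.*

1. *If $K=0$, then $\tilde C_{js}-C_{js}=O_P(\delta^{-1/2})$ for every pattern and every entry.*
2. *Let $K=\lfloor\log\ell\rfloor$, $\max_iT_i\le M\min_iT_i$ and $\max_tN_t\le M\min_tN_t$. Suppose that for some fixed $\gamma>0$ and all $x\in\mathbb R^N$,*
$$\sum_{t=1}^T\min_{b}\sum_{i\in S_t}(x_i-\Lambda_i^\top b)^2\ \ge\ \gamma\min_b\sum_iT_i(x_i-\Lambda_i^\top b)^2.\tag{6}$$
*Then*
$$\tilde C_{js}-C_{js}=\frac1{T_j}\sum_{t=1}^TW_{jt}F_s^\top F_te_{jt}+\sum_i\kappa_ie_{is}+o_P(\delta^{-1/2}).$$

Condition (6) is a spectral gap. It holds, for example, under staggered adoption with $\gamma T$ fully observed periods. With i.i.d. errors, the variance in part 2 is the oracle variance
$$\sigma^2\Big(\|F_s\|^2/T_j+\Lambda_j^\top\big(\textstyle\sum_{i\in S_s}\Lambda_i\Lambda_i^\top\big)^{-1}\Lambda_j\Big).$$

## 5 Moment Matching Estimator

Assumption 3 implies asymmetry, because a symmetry $G$ satisfies $GR(m)=R(m)$. We now give an estimator that needs only asymmetry. Its search step is not convex, and we make no claim about its running time.

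On a given fold, define
$$L(B,\nu)=\sum_tN_t\,\|\mu(y_t)-B_{(t)}\cdot\nu\|^2 .$$
Call $B$ *admissible* if its rows have norm at most $\ell$. We make two changes to the procedure.

* **Frame.** On the unused pilot fold, minimize $L(B,\nu)$ over admissible $B$ and over $\nu$ with $\Sigma(\nu)=I_r$ and $\|\nu\|\le\ell$. Call the resulting moment vector $\nu^0$. Set $A(\nu)=\Sigma(\nu)^{1/2}O$, where $O$ is an orthogonal matrix minimizing $\|\Sigma(\nu)^{-1/2}\cdot\nu-O\cdot\nu^0\|$.
* **Search step.** Let $B^{\rm search}$ minimize $L(B',\nu^0)+\theta\sum_iT_i\|B_i'-B_i\|$ over admissible $B'$.

This estimator depends on $P$ only through the order $k$.

**Theorem 3.**

1. *If $P$ is asymmetric, there is an integer $k(P)$ with the following property. For each fixed $k\ge k(P)$, Theorems 1 and 2 and Corollary 1 hold for the moment matching estimator without Assumption 3.*
2. *If $P$ is not asymmetric, there are models satisfying Assumptions 1, 2 and 4, with half of every row and column observed, in which some entry $C_{js}$ cannot be estimated consistently. This is so even if $P$ and the error distribution are known.*

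Asymmetry is therefore the exact condition for an all-purpose estimator to exist. Centered Gaussian factors fall under part 2, so for them some overlap is indispensable.

## 6 Tests of Treatment Effects

Let the potential outcomes depend only on the current treatment $a\in\{0,1\}$ and follow separate factor models,
$$Y_{it}^{(a)}=\Lambda_i^{(a)\top}F_t^{(a)}+e_{it}.$$
The treatment may change both factors and loadings. The individual treatment effect is $\tau_{js}=C_{js}^{(1)}-C_{js}^{(0)}$. The two panels are observed on disjoint sets of entries. We estimate each with the same folds and set $\tilde\tau_{js}=\tilde C_{js}^{(1)}-\tilde C_{js}^{(0)}$. Now $\delta$ denotes the smaller of the two minimum counts.

**Theorem 4.** *Suppose both panels satisfy Assumptions 1–4. Suppose the joint process $(F_t^{(0)},F_t^{(1)})$ is independent of $e$ and satisfies the mixing bound in Assumption 2.1. If (4) holds for at least one panel, then*
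$$(V_{js}^\tau)^{-1/2}(\tilde\tau_{js}-\tau_{js})\xrightarrow{d}\mathcal N(0,1),$$
*where $V_{js}^\tau$ is given by (5) with $\xi_t=\xi_t^{(1)}-\xi_t^{(0)}$ and $\kappa=\kappa^{(1)}-\kappa^{(0)}$. For the moment matching estimator, asymmetry replaces Assumption 3.*

The design needs neither a never-treated unit nor a common pre-treatment period. In particular, it can be a two-group crossover.

## 7 Feasible Estimation and Testing

Form $\hat\xi_t$ and $\hat\kappa_i$ by replacing $\Lambda$, $F$ and $e_{it}$ with $\tilde\Lambda$, $\tilde F$ and $\tilde e_{it}=Y_{it}-\tilde C_{it}$. Replace $m$ with the average of $\mu(\tilde F_t)$ over the main fold. Only observed residuals enter. Define
$$\hat V_{js}=\sum_{\mathcal B}\Big(\sum_{t\in\mathcal B}\hat\xi_t(\tilde F_s)\Big)^2+\sum_i\hat\kappa_i^2\tilde e_{is}^2,$$
and define $\hat V_{js}^\tau$ in the same way from the differences.

**Proposition 3.** *Under the conditions of Theorem 2.2 and Theorem 4, respectively, $\hat V_{js}/V_{js}\to1$ and $\hat V_{js}^\tau/V_{js}^\tau\to1$ in probability. The same holds for the moment matching estimator under asymmetry.*

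Hence $\tilde C_{js}\pm1.96\,\hat V_{js}^{1/2}$ has asymptotic coverage 95%. Under the hypothesis $\tau_{js}=0$, the statistic $\tilde\tau_{js}/(\hat V_{js}^\tau)^{1/2}$ is asymptotically standard normal.

## 8 Conclusion

In a large factor model with stationary factors, the shape of the factor distribution can do the work usually assigned to overlap. It does so under every pattern with enough observations per row and column exactly when the distribution has no linear symmetry. The imputed values are then uniformly consistent and asymptotically normal, and for generic distributions they can be computed in polynomial time.

Across disconnected parts of a panel, identification rests on the stability of the factor distribution, and precision can be poor when that distribution is close to symmetric. Our results are asymptotic. We have not optimized the powers of the logarithm or studied finite-sample performance.

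## 9 Appendix

**Notation.** The letter $c$ denotes a generic constant. Put $\varepsilon=\delta^{-1/5}$, $D=\operatorname{diag}(\pi_i)$ and $|U|_T=\sum_iT_i\|U_i\|$. The powers of $\ell$ below depend neither on $c_0$ nor on the round of the procedure. For large $c_0$ they are therefore dominated by the powers of $\delta$ that occur. For instance, $\tilde O(\varepsilon)\le\theta$ and $\tilde O(\varepsilon^2)\le\varepsilon$. The sub-Gaussian bounds give $F_t,e_{it},Y_{it}=\tilde O(1)$.

We use five standard results.

* **(T1)** If $q$ groups of variables lie in time intervals separated by at least $u$ periods, their joint law is within $q\beta(u)$, in total variation, of the product of their laws (Yu, 1994).
* **(T2)** Let $X_a$ be independent centered symmetric $N\times N$ matrices with $\|X_a\|\le b$ and $\|\sum_a\mathbb EX_a^2\|\le v$. Then $\Pr(\|\sum_aX_a\|\ge x)\le2N\exp\{-x^2/(2v+2bx/3)\}$ (Tropp, 2012).
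* **(T3)** For matrices of equal rank, the pseudoinverses satisfy $\|X^+-Z^+\|\le2\|X^+\|\|Z^+\|\|X-Z\|$ (Wedin, 1973).
* **(T4)** For matrices with $r$ columns, $\min_O\|X-ZO\|_F\le2\|XX^\top-ZZ^\top\|_F/\sigma_r(Z)$, where $O$ ranges over orthogonal matrices (Tu et al., 2016, Lemma 5.4).
* **(T5)** Let $\varsigma_t$ be independent random signs, and let $\psi_t$ be $b$-Lipschitz with $\psi_t(0)=0$. For any bounded set $\mathcal Z$ and $p\ge1$, the $L^p$ norm of $\sup_{z\in\mathcal Z}|\sum_t\varsigma_t\psi_t(z_t)|$ is at most $2b$ times that of $\sup_{z\in\mathcal Z}|\sum_t\varsigma_tz_t|$ (Ledoux and Talagrand, 1991, Theorem 4.12).

### 9.1 Proof of Proposition 1: Genericity

The functions $x^{2b+1}$, $0\le b\le r$, are linearly independent. So for each $a\le r$ there is a bounded odd function $g_a$ with $\mathbb E[g_a(Z)Z^{2b+1}]=1\{a=b\}$ for all these $b$, where $Z$ is standard normal. For small $\eta>0$, let $Z_a$ have density $1+\eta g_a$ with respect to the standard normal law. It has mean zero and variance one.

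Let $P_1$ choose $a$ uniformly and return $\sqrt r\,Z_a\iota_a$. Its second moment is $I_r$, and $R_{ab}=r^{b-1/2}\eta\,1\{a=b\}$. Along the mixture, $\det R$ is a polynomial in $\alpha$ that is nonzero at $\alpha=1$. It therefore has finitely many zeros. ∎

### 9.2 Sample Splitting and Concentration

A given run of $\ell^3$ cells is retained with probability at most $e^{-\ell^2}$. Apply Hoeffding's inequality first over cells and then over blocks. It shows that each $\pi_i$ is within $\ell^5\sqrt{T_i}$ of its mean. Outside an event of negligible probability, every block therefore has at most $\ell^6$ periods, and
$$\pi_i\ge T_i/\ell^3\ \text{ in every fold},\qquad\pi_i\ge(1-3/\ell)T_i\ \text{ in the main fold}.\tag{7}$$
We fix such a split.

The process $(F_t,e_t)$ has mixing coefficients at most $2Mne^{-u/M}$, and the blocks are at least $\ell^2$ periods apart. By (T1) we may treat the blocks as independent. Each step of the procedure can then be analyzed conditionally on the earlier folds, with its input $B$ fixed.

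Similarly, for a given period $s$, we may treat $(F_s,e_s)$ and the blocks at distance at least $\ell^2$ from $s$ as independent. There are at most three other blocks, which we call the blocks *near* $s$.

**Lemma 1.** *Let $Z_t$ be functions of $(F_t,e_t)$ with $\|Z_t\|_{L^p}\le a_tp^c$ for all $p\ge2$. On any fold, $\sum_t(Z_t-\mathbb EZ_t)=\tilde O\big((\sum_ta_t^2)^{1/2}\big)$.*

*Proof.* Symmetrize over blocks and apply Khintchine's inequality. The $L^p$ norm of the sum is at most
$$c\sqrt p\,\Big(\sum_{\mathcal B}\Big\|\sum_{t\in\mathcal B}Z_t\Big\|_{L^p}^2\Big)^{1/2}\le cp^{c+1/2}\ell^3\Big(\sum_ta_t^2\Big)^{1/2}.$$
Now use Markov's inequality with $p=\ell^2$. ∎

### 9.3 Proof of Theorem 1 and Proposition 2: Consistency

On a given fold, let $\mathcal E$ and $\mathcal H$ be the $N\times r$ matrices with rows
$$\mathcal E_i=\operatorname{avg}_iF_te_{it},\qquad\mathcal H_i=\operatorname{avg}_ih(F_t)^\top\Lambda_i .$$
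Both are $\tilde O(\delta^{-1/2})$ by Lemma 1. The next lemma shows that errors in the input affect the normalized regression only at second order.

**Lemma 2.** *Let $H$ be a fixed invertible matrix and let $B$ be admissible. Put $d_t=\|B_{(t)}-\Lambda_{(t)}H\|_F$ and $\omega_i=\operatorname{avg}_id_t^2$. Then*
$$B_i^{\rm norm}-\Lambda_i=\mathcal E_i+\mathcal H_i+\tilde O(\omega_i+1/\delta).\tag{8}$$
*If $B-\Lambda=\tilde O(\delta^{-1/2})$, then also*
$$B^{\rm ols}-\Lambda=\mathcal E+\Psi(B-\Lambda)+\tilde O(1/\delta),\tag{9}$$
*where $\Psi(B-\Lambda)$ is the product of the matrices $\Psi$ and $B-\Lambda$.*

*Proof.* **Step 1: the estimated factors.** Write $x_t=(H^{-1}+G_t)F_t+\eta_t$, where $G_t$ is nonrandom and $\eta_t$ is linear in $e_t$. The vector $\eta_t$ is centered, independent of $F_t$, and sub-Gaussian with scale $\tilde O(\delta^{-1/2})$.

If $d_t$ is below a small constant, the eigenvalue floor is inactive and
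$$G_t=(B_{(t)}^\top B_{(t)})^{-1}B_{(t)}^\top(\Lambda_{(t)}H-B_{(t)})H^{-1}.\tag{10}$$
Otherwise the floor gives $G_t=\tilde O(1)$. In both cases $G_t=\tilde O(d_t)$. Put $\bar G=\operatorname{avg}_iG_t$, so that $\bar G=\tilde O(\omega_i^{1/2})$.

**Step 2: their moments.** Terms linear in $\eta_t$ have mean zero, so $\mathbb E\mu(x_t)=(H^{-1}+G_t)\cdot m+\tilde O(1/\delta)$. The leading term is a polynomial in $G_t$. Averaging its Taylor expansion gives
$$\operatorname{avg}_i\mathbb E\mu(x_t)=(H^{-1}+\bar G)\cdot m+\tilde O(\omega_i+1/\delta).$$
Apply Lemma 1 to $\mu(x_t)-\mu(H^{-1}F_t)$, with $a_t=\tilde O(d_t+\delta^{-1/2})$. Its centered average is $\tilde O(\delta^{-1/2}\omega_i^{1/2}+1/\delta)$.

The same argument applies to $(x_t-H^{-1}F_t)Y_{it}$. Its mean is $G_t\Lambda_i+\mathbb E[\eta_te_{it}]$, and $\mathbb E[\eta_te_{it}]=\tilde O(1/\delta)$ by the covariance bound in Assumption 2.3.

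Let $\bar\nu_i=\operatorname{avg}_i\mu(F_t)$ and $\bar b_i=\operatorname{avg}_iF_tY_{it}$. They are within $\tilde O(\delta^{-1/2})$ of $m$ and $\Lambda_i$. We conclude that
$$(\hat\nu_i,\hat b_i)=\big((H^{-1}+\bar G)\cdot\bar\nu_i,\ (H^{-1}+\bar G)\bar b_i\big)+\tilde O(\omega_i+1/\delta).\tag{11}$$

**Step 3: invariance.** By (1), the map $(\nu,b)\mapsto A(\nu)^{-1}b$ is unchanged when $(\nu,b)$ is replaced by $(G\cdot\nu,Gb)$. It is smooth near $\nu=H^{-1}\cdot m$. If $\omega_i\le\ell^{-c}$ for a large enough $c$, then (11) gives
$$B_i^{\rm norm}=A(\bar\nu_i)^{-1}\bar b_i+\tilde O(\omega_i+1/\delta).$$
Now $\bar b_i=\Sigma(\bar\nu_i)\Lambda_i+\mathcal E_i$ and $A^{-1}\Sigma=A^\top$. Moreover $A(\bar\nu_i)=I_r+\operatorname{avg}_ih(F_t)+\tilde O(1/\delta)$. This proves (8) in that case. If $\omega_i>\ell^{-c}$, then (8) follows from $\|B_i^{\rm norm}\|\le\ell$.

For (9), take $H=I_r$. Then (11) gives $B_i^{\rm ols}=\Lambda_i-\bar G^\top\Lambda_i+\mathcal E_i+\tilde O(1/\delta)$. By (10), $-\bar G^\top\Lambda_i=\sum_j\Psi_{ij}(B_j-\Lambda_j)+\tilde O(1/\delta)$. ∎

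We measure progress by the total error in excess of $\varepsilon$:
$$\Phi(B)=\frac1n+\sum_iT_i\big(\|B_i-\Lambda_i\|-\varepsilon\big)_+ .$$
Let $\Lambda_i^*$ be the point nearest to $B_i$ in the ball of radius $\varepsilon$ around $\Lambda_i$. Then $\Phi(B)=1/n+|\Lambda^*-B|_T$.

**Lemma 3.** *Let $B$ be admissible and $H=R(m)$. There are numbers $z_i\ge0$ with*
$$\|B_i^{\rm search}-H^\top\Lambda_i\|=\tilde O(\varepsilon+z_i),\qquad\sum_iT_iz_i^2=\tilde O(\theta\,\Phi(B)).\tag{12}$$

*Proof.* Define
$$\Omega_{ij}=\sum_t\frac{W_{it}W_{jt}}{N_t},\qquad\Gamma_{ij}=\sum_t\frac{W_{it}W_{jt}Y_{it}Y_{jt}}{N_t}.$$
Let $X^*=\Lambda^*\Lambda^{*\top}$ and $\Delta=\Gamma-\Omega\circ X^*$, where $\circ$ is the entrywise product.

**Step 1: the noise.** We claim that
$$\|D^{-1/2}\Delta D^{-1/2}\|=\tilde O(\varepsilon),\qquad\|(\Delta B)_i\|=\pi_i\,\tilde O(\varepsilon).\tag{13}$$
Split $\Delta$ into the three parts $\Omega\circ(\Lambda\Lambda^\top-X^*)$, $\mathbb E\Gamma-\Omega\circ\Lambda\Lambda^\top$ and $\Gamma-\mathbb E\Gamma$.

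The matrix $\Omega$ is nonnegative with row sums $\pi_i$. So the first part has absolute row sums at most $c\varepsilon\pi_i$. The second has absolute row sums at most $M\pi_i/\delta$. For a symmetric matrix $Z$ with absolute row sums at most $a\pi_i$, we have $\|D^{-1/2}ZD^{-1/2}\|\le a$. This gives both bounds for the first two parts.

For the third part, the row bound follows from Lemma 1. For the operator norm, note that $D^{-1/2}\Gamma D^{-1/2}$ is a sum over blocks of independent positive semidefinite matrices. Its mean has norm at most $c$, and each term has trace $\tilde O(1/\delta)$. Truncate the terms at that level, which changes the mean by less than any power of $1/n$. Then (T2) applies with $b,v=\tilde O(1/\delta)$ and gives a deviation $\tilde O(\delta^{-1/2})$. This proves (13).

**Step 2: the basic inequality.** The choice $U^*=\Lambda^*-B$, $\Xi^*=U^*U^{*\top}$ is feasible in (2) and produces $X^*$. Let $p$ and $p^*$ be the values of $\sum_i\pi_i(\|U_i\|+\Xi_{ii})$ at the solution and at this point. Then $p^*\le3\ell\,\Phi(B)$.

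Since $\Xi$ and $\Xi^*$ are positive semidefinite, (13) gives
$$|\langle\Delta,X-X^*\rangle|\le2\sum_i\|U_i-U_i^*\|\,\|(\Delta B)_i\|+\|D^{-1/2}\Delta D^{-1/2}\|\operatorname{tr}\big(D(\Xi+\Xi^*)\big)\le\frac\theta2(p+p^*).$$
Put $g_t=\|X_{(t)}-X_{(t)}^*\|_F$. Comparing the two values of the objective, we obtain
$$\sum_tN_tg_t^2=\sum_{i,j}\Omega_{ij}(X_{ij}-X_{ij}^*)^2\le2\langle\Delta,X-X^*\rangle+\theta(p^*-p)+\frac\theta n\le2\theta p^*+\frac\theta n=\tilde O(\theta\,\Phi(B)).\tag{14}$$

**Step 3: the instruments.** Let $X_t^\circ=\Lambda_{(t)}\Lambda_{(t)}^\top$. It has rank $r$, and its nonzero eigenvalues are at least $1/M$. Also $\|X_{(t)}-X_t^\circ\|\le g_t+c\varepsilon$ and
$$y_t^\top(X_t^\circ)^+y_t=\big\|(\Lambda_{(t)}^\top\Lambda_{(t)})^{-1}\Lambda_{(t)}^\top y_t\big\|^2=\|F_t\|^2+\tilde O(\delta^{-1/2}).$$
Suppose $g_t+c\varepsilon\le1/(4M)$. Then the floor in $\hat\rho_t$ is inactive, and the best rank-$r$ approximation of $X_{(t)}$ is within $2(g_t+c\varepsilon)$ of $X_t^\circ$. By (T3), $\hat\rho_t-\|F_t\|^2=\tilde O(g_t+\varepsilon)$. If $g_t+c\varepsilon>1/(4M)$, the same bound holds because $\hat\rho_t=\tilde O(1)$.

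By Lemma 1, $\operatorname{avg}_i\varphi(\|F_t\|^2)Y_{it}=H^\top\Lambda_i+\tilde O(\delta^{-1/2})$. The first part of (12) follows with $z_i=\operatorname{avg}_ig_t$. Jensen's inequality gives $\sum_i\pi_iz_i^2\le\sum_tN_tg_t^2$, so the second part follows from (7) and (14). ∎

*Proof of Theorem 1.* **Step 1: contraction.** Consider one round, with input $B$ and output $B^+$. Apply Lemma 2 to $B^{\rm search}$ on the next fold. By (12), $\omega_i=\tilde O(\varepsilon^2+\chi_i)$, where
$$\chi_i=\operatorname{avg}_i\Big(N_t^{-1}\sum_{j\in S_t}z_j^2\Big).$$
Summing over units gives
$$\sum_i\pi_i\chi_i=\sum_t\sum_{j\in S_t}z_j^2\le\sum_jT_jz_j^2=\tilde O(\theta\,\Phi(B)).$$
By (8), $\|B_i^+-\Lambda_i\|=\tilde O(\delta^{-1/2}+\varepsilon^2+\chi_i)\le\varepsilon+\tilde O(\chi_i)$. Therefore
$$\Phi(B^+)\le1/n+\tilde O(\theta)\,\Phi(B)\le1/n+\Phi(B)/3 .$$
Since $\Phi(0)\le1+Mn^2$, after $J$ rounds we have $\Phi\le2/n$. Every row then has error at most $2\varepsilon$. By (8), the two further regression steps reduce the error to $\tilde O(\delta^{-2/5})$ and then to $\tilde O(\delta^{-1/2})$.

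**Step 2: the main fold.** We have $|\Psi_{ij}|\le M^3/\delta$ and $\sum_j|\Psi_{ij}|\le M^3$. The estimated matrix $\Psi(B)$ differs from $\Psi$ by a matrix with absolute row sums $\tilde O(\delta^{-1/2})$.

For a fixed vector $a$ with $\|a\|^2\le c/\delta$, Lemma 1 gives
$$a^\top\mathcal E=\tilde O\Big(\big(\textstyle\sum_ia_i^2/\pi_i\big)^{1/2}\Big)=\tilde O(1/\delta).\tag{15}$$
In particular $\Psi\mathcal E=\tilde O(1/\delta)$.

By (9), each update replaces the error $\Lambda^{[a]}-\Lambda$ with $\mathcal E$ plus $\Psi$ times that error. The remainder is $\tilde O(\delta^{-1/2})\max_i\|\Lambda_i^{[a]}-B_i\|+\tilde O(1/\delta)$. We start from (8) and iterate $K$ times. This multiplies the remainders by at most $c^K\le\ell^{c}$, so
$$\tilde\Lambda-\Lambda=\mathcal E+\Psi^K\mathcal H+\tilde O(1/\delta)=\tilde O(\delta^{-1/2}).\tag{16}$$
Finally,
$$\tilde F_s-F_s=\Big(\sum_{i\in S_s}\tilde\Lambda_i\tilde\Lambda_i^\top\Big)^{-1}\sum_{i\in S_s}\tilde\Lambda_i\big(e_{is}-(\tilde\Lambda_i-\Lambda_i)^\top F_s\big).\tag{17}$$
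Since $N_s^{-1}\sum_{i\in S_s}\Lambda_ie_{is}=\tilde O(\delta^{-1/2})$, the bounds for $\tilde F$ and $\tilde C$ follow. ∎

*Proof of Proposition 2.* Inequality (14) does not use Assumption 3. With $B=0$, it and (7) give $\sum_tN_tg_t^2=\tilde O(\theta)\sum_tN_t$. By Markov's inequality, periods carrying more than half of the weight have $\|X_{(t)}-X_t^\circ\|<1/\ell$. By Weyl's inequality, the count equals $r$ in each of these periods. ∎

### 9.4 Proof of Theorem 2: Asymptotic Distribution

**Step 1: the expansion.** We first show that
$$N_s^{-1}\sum_{i\in S_s}(\tilde\Lambda_i-\Lambda_i)e_{is}=\tilde O(1/\delta).$$
The leading term of (16) is a sum over periods, and each period contributes $\tilde O(1/\delta)$ to each row. So the remainder in (16) and the blocks near $s$ may be ignored. What is left has rows $\tilde O(\delta^{-1/2})$ and is independent of $e_s$. The sub-Gaussian bound on $e_s$ gives a further factor $\tilde O(N_s^{-1/2})$, which proves the claim.

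Inserting this in (17), we obtain
$$\tilde C_{js}-C_{js}=(\iota_j-\kappa)^\top(\tilde\Lambda-\Lambda)F_s+\sum_i\kappa_ie_{is}+\tilde O(1/\delta).$$
Now substitute (16). By (15), $\kappa^\top\mathcal E=\tilde O(1/\delta)$. Also $u^\top\mathcal HF_s=\sum_tw_t^\top h(F_t)F_s$. This proves (3).

**Step 2: the variance.** The two parts of $\xi_t(f)$ are uncorrelated at all lags, because $e$ is centered and independent of $F$. Conditioning on $F$ and using Assumption 4 gives
$$V_{js}\ge\frac{\|F_s\|^2}{MT_j}+\frac{\|\kappa\|^2}M\ge\frac1{M^3}\Big(\frac{\|F_s\|^2}{T_j}+\frac{\|\Lambda_j\|^2}{N_s}\Big).$$
By (4), $V_{js}\ge\delta^{-3/2}$ with probability tending to one. The remainder in (3) is therefore negligible.

**Step 3: the limit.** Drop the blocks near $s$. This changes (3) by $\tilde O(1/\delta)$ and $V_{js}$ by $\tilde O(\delta^{-2})$. Condition on $F_s=f$ with $\|f\|\le\ell$.

The leading term is now a sum of independent centered variables $\zeta_a$, namely the block sums and the terms $\kappa_ie_{is}$. Each satisfies $\|\zeta_a\|_{L^p}\le\ell^cp^c/\delta$. Truncation gives $\mathbb E\zeta_a^4\le\ell^c\delta^{-2}\mathbb E\zeta_a^2+n^{-10}$, and hence
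$$V_{js}^{-2}\sum_a\mathbb E\zeta_a^4\to0.\tag{18}$$
Lyapunov's theorem completes the proof. ∎

### 9.5 Proof of Corollary 1: Rate and Oracle Variance

The mixing and tail conditions on $F$ make the autocovariances of $h(F_t)$ summable. Hence $\sum_tw_t^\top h(F_t)=O_P\big((\sum_t\|w_t\|^2)^{1/2}\big)$. By Assumption 2.3, the two terms in (3) that involve $e$ are $O_P(T_j^{-1/2})$ and $O_P(N_s^{-1/2})$. The triangle inequality gives
$$\Big(\sum_t\|w_t\|^2\Big)^{1/2}\le M\sum_i|u_i|\pi_i^{-1/2}.\tag{19}$$
For $K=0$ we have $\sum_i|u_i|\le c$, which proves part 1.

For part 2, let $\Pi_t$ be the orthogonal projection in $\mathbb R^N$ onto the columns of $(W_{it}\Lambda_i^\top)_{i\le N}$. Then $D\Psi=\sum_t\Pi_t$. So $\Psi$ is self-adjoint in the inner product defined by $D$, has spectrum in $[0,1]$, and satisfies $\Psi\Lambda=\Lambda$.

The left side of (6), restricted to the main fold, equals $x^\top D(I-\Psi)x$. By (7), the omitted periods contribute at most $3/\ell$ times the minimum on the right side. Hence $\Psi$ has norm at most $1-\gamma/2$ on the subspace $\{x:\Lambda^\top Dx=0\}$. This subspace contains $x_0=D^{-1}(\iota_j-\kappa)$, because $\sum_i\kappa_i\Lambda_i=\Lambda_j$.

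Put $x=\Psi^Kx_0=D^{-1}u$. Then $w_t=\sum_{i\in S_t}x_i\Lambda_i$, so $\|w_t\|^2$ is within constant factors of $N_tx^\top\Pi_tx$. Moreover,
$$\sum_tx^\top\Pi_tx=x^\top D\Psi x\le(1-\gamma/2)^{2K}\sum_tx_0^\top\Pi_tx_0 .$$
The $N_t$ are comparable, so $\sum_t\|w_t\|^2$ is at most $c(1-\gamma/2)^{2K}$ times its value at $K=0$. By (19) it is $o(1/\delta)$.

Finally, extend the average of $F_te_{jt}$ from the main fold to all observed periods of unit $j$. By (7), this changes it by $O_P((\ell T_j)^{-1/2})$. ∎

### 9.6 Proof of Theorem 3: The Exact Condition

**Step 1: finitely many moments suffice.** The sets $\{G:G\cdot m=m\}$ are algebraic and decrease with $k$. By Hilbert's basis theorem they are eventually constant. A sub-Gaussian law is determined by its moments, so for asymmetric $P$ they equal $\{I_r\}$ from some order $k(P)\ge2$ on.

Fix $k\ge k(P)$. The map $O\mapsto O\cdot m$ on the orthogonal group is injective. So is its differential, whose kernel is the Lie algebra of the stabilizer. Compactness gives
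$$\|O-I_r\|\le c\,\|O\cdot m-m\|.\tag{20}$$

Let $Z$ have $r$ columns and singular values bounded above and away from zero, and let $\|X\|_F\le\ell$. Let $\Sigma(\nu)=I_r$ and $\|\nu\|\le\ell$, and put $a=\|X\cdot\nu-Z\cdot m\|$. The second-order component and (T4) give an orthogonal $O$ with $\|X-ZO\|_F\le ca$. It follows that $\|Z\cdot(O\cdot\nu-m)\|=\tilde O(a)$, and thus
$$\|O\cdot\nu-m\|=\tilde O(a).\tag{21}$$
When $\nu=m$, combining this with (20) yields
$$\|X-Z\|_F=\tilde O(\|X\cdot m-Z\cdot m\|).\tag{22}$$

**Step 2: a uniform deviation bound.** Define
$$\bar L(B,\nu)=\sum_tN_t\|B_{(t)}\cdot\nu-\Lambda_{(t)}\cdot m\|^2,\qquad Q(B)=\sum_tN_t\big[\mu(B_{(t)}^\top y_t)-(B_{(t)}^\top\Lambda_{(t)})\cdot m\big].$$
Then $L-\bar L$ equals $-2\langle Q(B),\nu\rangle$ plus a term free of $(B,\nu)$. We claim that for a fixed admissible $B^\circ$, uniformly over admissible $B=B^\circ+U$,
$$Q(B)-Q(B^\circ)=\tilde O\big(\delta^{-1/2}(|U|_T+1/n)\big).\tag{23}$$

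Consider first the mean. Write $B_{(t)}^\top y_t=f_t+\eta_t$ with $f_t=B_{(t)}^\top\Lambda_{(t)}F_t$. Since $e_t$ is centered and independent of $F_t$, the derivative of $\mathbb E[\mu(f_t+\eta_t)-\mu(f_t)]$ in the direction $U$ is
$$\mathbb E\big[(\mu'(f_t+\eta_t)-\mu'(f_t))\,U_{(t)}^\top y_t\big].$$
By the Cauchy–Schwarz inequality, this is $\tilde O(\delta^{-1/2})N_t^{-1}\sum_{i\in S_t}\|U_i\|$. Integrating along the segment and summing over $t$ bounds the mean as in (23).

For the centered part we follow the argument of van de Geer (2008) for Lipschitz losses. Each coordinate of $\mu(x)$ is a fixed linear combination of powers $(v^\top x)^q$, with $v$ in a finite set of unit vectors. Fix $v$ and $q$. Divide the fold into at most $\ell^6$ classes, each with at most one period from each block. Periods in a class are independent.

Fix a class, restrict to $|U|_T\le b$, and symmetrize. The summands become $\varsigma_t\psi_t(\sum_{i\in S_t}v^\top U_iY_{it})$, where
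$$\psi_t(z)=N_t\big[(v^\top B_{(t)}^{\circ\top}y_t+z/N_t)^q-(v^\top B_{(t)}^{\circ\top}y_t)^q\big].$$
On the relevant interval, $\psi_t$ is Lipschitz with constant $q(\ell\max_{i,t}|Y_{it}|)^{q-1}$. Conditionally on the data, (T5) reduces the problem to
$$\sup_{|U|_T\le b}\Big|\sum_iv^\top U_i\sum_t\varsigma_tW_{it}Y_{it}\Big|\le b\max_i\frac1{T_i}\Big|\sum_t\varsigma_tW_{it}Y_{it}\Big| .$$
For $p=\ell^2$, Khintchine's inequality bounds the conditional $L^p$ norm of the right side by $cb\ell\delta^{-1/2}\max_{i,t}|Y_{it}|$. Now integrate over the data and apply Markov's inequality. A union bound over classes and over dyadic $b\in[1/n,n^3]$ proves (23).

**Step 3: the frame.** Let $(\hat B,\nu^0)$ be the minimizer on the reference fold. We have $\bar L(\Lambda,m)=0$. So (23) with $B^\circ=0$, together with (7), gives
$$\bar L(\hat B,\nu^0)=\tilde O(\delta^{-1/2})\sum_tN_t .$$
Some period therefore has $\|\hat B_{(t)}\cdot\nu^0-\Lambda_{(t)}\cdot m\|=\tilde O(\delta^{-1/4})$. By (21), after a rotation of the true model, $\|\nu^0-m\|=\tilde O(\delta^{-1/4})$.

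By (20), the function $O\mapsto\|m-O\cdot m\|^2$ has a unique and nondegenerate minimum at $I_r$. By compactness and the implicit function theorem, the minimizer of $\|\nu-O\cdot\nu^0\|^2$ is unique and smooth in $(\nu,\nu^0)$ near $(m,m)$. Thus $A$ is smooth near $m$, with derivatives bounded uniformly in $\nu^0$.

Replacing $\nu$ by $G\cdot\nu$ rotates the whitened moment vector by the orthogonal matrix $(G\Sigma G^\top)^{-1/2}G\Sigma^{1/2}$, where $\Sigma=\Sigma(\nu)$. It multiplies the minimizer by the same matrix. This gives (1).

Finally, $A(m)=I_r+\tilde O(\delta^{-1/4})$. After one more rotation, $A(m)=I_r$ and $\|\nu^0-m\|\le\varepsilon$.

**Step 4: the search step.** Put $U=B^{\rm search}-\Lambda^*$ and
$$a_t=B_{(t)}^{\rm search}\cdot\nu^0-\Lambda_{(t)}^*\cdot\nu^0,\qquad b_t=\Lambda_{(t)}^*\cdot\nu^0-\Lambda_{(t)}\cdot m .$$
Then $\bar L(B^{\rm search},\nu^0)-\bar L(\Lambda^*,\nu^0)=\sum_tN_t(\|a_t\|^2+2\langle a_t,b_t\rangle)$.

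Replacing $\nu^0$ by $m$ changes $a_t$ by $\tilde O(\varepsilon)\|U_{(t)}\|_F$. So (22) gives $\|a_t\|\ge\ell^{-c}\|U_{(t)}\|_F$.

For the cross term, the entry $(i_1,\dots,i_q)$ of $b_t$ is $N_t^{-q/2}\tilde O(\varepsilon)$. The same entry of $a_t$ is $N_t^{-q/2}\tilde O(\|U_{i_1}\|+\dots+\|U_{i_q}\|)$. Hence $\sum_tN_t|\langle a_t,b_t\rangle|=\tilde O(\varepsilon)|U|_T$.

Compare the penalized objective at $B^{\rm search}$ and at $\Lambda^*$, and use (23) with $B^\circ=\Lambda^*$. This gives
$$\ell^{-c}\sum_i\pi_i\|U_i\|^2\le\theta\big(|U|_T+1/n\big)+\theta|\Lambda^*-B|_T-\theta|B^{\rm search}-B|_T\le2\theta\,\Phi(B).$$
So (12) holds with $H=I_r$ and $z_i=\|U_i\|$.

**Step 5: conclusion of part 1.** The proofs of Theorems 1 and 2 and Corollary 1 use only (12) and the properties of a frame. The one new feature is that the rotation and $A'(m)$ depend on the reference fold.

They enter the leading terms as bounded coefficients that multiply statistics with nonrandom weights. The bounds on those terms are therefore unaffected. For the central limit theorem, the probability over the split that a block near $s$ belongs to the reference fold is $O(1/\ell)$. Outside this event we condition on that fold as well. This proves part 1.

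**Step 6: necessity.** Let $G\neq I_r$ preserve $P$. Since $\mathbb EF_tF_t^\top=I_r$, the matrix $G$ is orthogonal. Take the two-block pattern of Section 2.4 with $N=T$, i.i.d. factors and i.i.d. standard normal errors. Let the loadings cycle through the standard basis of $\mathbb R^r$. Choose a unit $j$ in the first group with $G^\top\Lambda_j\neq\Lambda_j$, and a period $s$ in the second half.

Construct a second model by replacing $\Lambda_i$ with $G\Lambda_i$ for the second group, and $F_t$ with $GF_t$ in the second half. Its factors are again i.i.d. with law $P$, and every observed entry is unchanged. The target $C_{js}$ changes by $\Lambda_j^\top(G-I_r)F_s$. This variable has a fixed law with positive second moment. Hence there is $a>0$ such that any estimator errs by at least $a$, with probability at least $a$, in one of the two models. ∎

### 9.7 Proof of Theorem 4: Treatment Tests

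Subtract the expansions (3) for the two panels, and condition on $(F_s^{(0)},F_s^{(1)})$. The two panels are observed on disjoint entries. So their coefficients on $e_{jt}$ have disjoint supports in $t$, and their coefficients on $e_{is}$ have disjoint supports in $i$.

By Assumption 4, $V_{js}^\tau$ is therefore at least the sum of the two lower bounds in Step 2 of Section 9.4. Step 3 of that section applies to the differences without change. ∎

### 9.8 Proof of Proposition 3: Feasible Variances

By Theorem 1 and Lemma 1, the estimates of $\Lambda_i$, $F_t$, $e_{it}$, $m$ and $h(F_t)$ have uniform errors $\tilde O(\delta^{-1/2})$. Also $\sum_i|u_i|=\tilde O(1)$ and $\sum_i|\hat u_i-u_i|=\tilde O(\delta^{-1/2})$. The triangle inequality used in (19) then gives
$$\sum_t\big(\hat\xi_t(\tilde F_s)-\xi_t(F_s)\big)^2+\sum_i(\hat\kappa_i\tilde e_{is}-\kappa_ie_{is})^2=\tilde O(\delta^{-2}).$$
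Blocks have at most $\ell^6$ periods. Hence $\hat V_{js}^{1/2}=(\sum_a\zeta_a^2)^{1/2}+\tilde O(1/\delta)$, with $\zeta_a$ as in Section 9.4.

By (18) and Chebyshev's inequality, $\sum_a\zeta_a^2/V_{js}\to1$ in probability. Since $V_{js}\ge\delta^{-3/2}$ with probability tending to one, the claim follows. The argument for $\hat V_{js}^\tau$ is the same. ∎

## References

Bai, J. (2003): "Inferential theory for factor models of large dimensions," *Econometrica*, 71, 135–171.

Bai, J. and S. Ng (2021): "Matrix completion, counterfactuals, and factor analysis of missing data," *Journal of the American Statistical Association*, 116, 1746–1763.

Cahan, E., J. Bai, and S. Ng (2023): "Factor-based imputation of missing values and covariances in panel data of large dimensions," *Journal of Econometrics*, 233, 113–131.

Chen, Y., J. Fan, C. Ma, and Y. Yan (2019): "Inference and uncertainty quantification for noisy matrix completion," *Proceedings of the National Academy of Sciences*, 116, 22931–22937.

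Chen, Y., X. Xi, and C. L. Yu (2024): "Entry-specific matrix estimation under arbitrary sampling patterns through the lens of network flows," arXiv:2409.03980.

Choi, J. and M. Yuan (2024): "Matrix completion when missing is not at random and its applications in causal panel data models," *Journal of the American Statistical Association*.

Gulrajani, I. and T. Hashimoto (2022): "Identifiability conditions for domain adaptation," *International Conference on Machine Learning*, PMLR 162, 7982–7997.

Hardt, M., R. Meka, P. Raghavendra, and B. Weitz (2014): "Computational limits for matrix completion," *Conference on Learning Theory*.

Ilmonen, P., H. Oja, and R. Serfling (2012): "On invariant coordinate system (ICS) functionals," *International Statistical Review*, 80, 93–110.

Jin, S., K. Miao, and L. Su (2021): "On factor models with random missing: EM estimation, inference, and cross validation," *Journal of Econometrics*, 222, 745–777.

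Ledoux, M. and M. Talagrand (1991): *Probability in Banach Spaces*, Springer.

Lei, L. and B. Ross (2023): "Estimating counterfactual matrix means with short panel data," arXiv:2312.07520.

Móri, T. F., V. K. Rohatgi, and G. J. Székely (1993): "On multivariate skewness and kurtosis," *Theory of Probability and Its Applications*, 38, 547–551.

Reiersøl, O. (1950): "Identifiability of a linear relation between variables which are subject to error," *Econometrica*, 18, 375–389.

Sturma, N., C. Squires, M. Drton, and C. Uhler (2023): "Unpaired multi-domain causal representation learning," arXiv:2302.00993.

Su, L. and F. Wang (2024): "Inference for large dimensional factor models under general missing data patterns," Peking University working paper E-2024-2-1.

Syrota, S., A. Lopez I Serrano, J. Franck, and S. Hauberg (2026): "Identifiable alignment of unpaired representations," arXiv:2611.11460.

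Timilsina, S., S. Shrestha, and X. Fu (2024): "Identifiable shared component analysis of unpaired multimodal mixtures," arXiv:2409.19422.

Tropp, J. A. (2012): "User-friendly tail bounds for sums of random matrices," *Foundations of Computational Mathematics*, 12, 389–434.

Tu, S., R. Boczar, M. Simchowitz, M. Soltanolkotabi, and B. Recht (2016): "Low-rank solutions of linear matrix equations via Procrustes flow," *International Conference on Machine Learning*.

van de Geer, S. (2008): "High-dimensional generalized linear models and the lasso," *Annals of Statistics*, 36, 614–645.

Wedin, P.-Å. (1973): "Perturbation theory for pseudo-inverses," *BIT*, 13, 217–232.

Xiong, R. and M. Pelger (2023): "Large dimensional latent factor modeling with missing observations and applications to causal inference," *Journal of Econometrics*, 233, 271–301.

Yan, Y. and M. J. Wainwright (2024): "Entrywise inference for missing panel data: A simple and instance-optimal approach," arXiv:2401.13665.

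Yu, B. (1994): "Rates of convergence for empirical processes of stationary mixing sequences," *Annals of Probability*, 22, 94–116.

Zheng, R. and M. Tang (2024): "Chain-linked multiple matrix integration via embedding alignment," arXiv:2412.02791.
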